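\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}

\begin{document}

\title[Generalized Hardy operators and positivity]{Scales of Sobolev spaces for generalized Hardy operators via positivity of the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Merz's theorem comparing the homogeneous $L^p$ Sobolev norms generated by the fractional Laplacian with and without Hardy potential. It rests on the positivity of the resolvent, its action on powers of $|x|$, and one Schur test. Heat kernel bounds, multiplier theorems, and square functions are not needed. The same argument covers all negative subcritical coupling constants.
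\end{abstract}

\maketitle

\section{Introduction \& result}

\subsection*{Introduction}
Let $d\in\N$ and $0<\alpha<\min\{2,d\}$. Hardy's inequality for the fractional Laplacian, with the optimal constant found by Herbst \cite{Herbst}, reads
\begin{equation}\label{eq:hardy}
\|(-\Delta)^{\alpha/4}f\|_2^2\geq |a_*|\int_{\R^d}\frac{|f(x)|^2}{|x|^\alpha}\,\td x,
\qquad a_*:=-\frac{2^\alpha\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2},
\end{equation}
for $f\in H^{\alpha/2}(\R^d)$. For $a\geq a_*$, the closure of the quadratic form of
$$
\cl_a:=(-\Delta)^{\alpha/2}+a|x|^{-\alpha}
$$
on $C_c^\infty(\R^d)$ therefore defines a non-negative self-adjoint operator in $L^2(\R^d)$, the \emph{generalized Hardy operator}. Its two terms scale alike, so the potential is not of lower order on any length scale. In applications one would nevertheless like to replace $\|\cl_a^{s/2}f\|_p$ by $\|\cl_0^{s/2}f\|_p$, for which Fourier analysis is available.

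Killip et al.\ \cite{KMVZZ} showed when this is possible in the local case $\alpha=2$. For $\alpha<2$, Frank, Merz, and Siedentop \cite{FMS} treated $p=2$. Merz \cite{Merz} treated general $p$, assuming $a\geq0$ unless $s=2$, and Bui and D'Ancona \cite{BD} removed this assumption. These three papers start from the sharp heat kernel bounds of \cite{BGJP,CKSV,JW}. For $p\neq2$ they also need square function estimates, which come from a H\"ormander multiplier theorem in \cite{Merz} and from singular integral theory for slowly decaying kernels in \cite{BD}. The multiplier theorem has since been extended to negative $a$ in \cite{Merz2}. A different route, through intertwining operators, was taken in \cite{MSZ} for $\alpha=2$ and in \cite{XYZ} for $d=3$ and $\alpha=1$.

The purpose of this note is to prove the main theorem of \cite{Merz} without any of these tools.

\medskip
We use the following notation.\\
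(1) $X\lesssim Y$ stands for $X\leq CY$, where $C$ may depend on $d$, $\alpha$, the coupling constants, and the exponents involved, but on nothing else.\\
(2) $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $p'=p/(p-1)$. We put $\langle f,g\rangle=\int\overline fg\,\td x$, allowing the value $\infty$ if $f,g\geq0$.\\
(3) For $v\in\R$, both the function $|x|^{-v}$ and multiplication by it are denoted by $h_v$. Pointwise statements hold almost everywhere.\\
(4) For $f\in C_c^\infty(\R^d)$ and $0<\theta\leq1$, $\cl_a^\theta f$ is the distribution given by
$$
\langle\phi,\cl_a^\theta f\rangle:=\langle\cl_a^{\theta/2}\phi,\cl_a^{\theta/2}f\rangle,\qquad\phi\in C_c^\infty(\R^d).
$$
Its $L^p$ norm is $\infty$ if it is not in $L^p$. This agrees with the spectral theorem when $f$ lies in the domain of $\cl_a^\theta$, and it gives $\cl_af=\cl_0f+ah_\alpha f$.

\subsection*{Main result and strategy of the proof}
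The function
\begin{equation}\label{eq:psi}
\Psi(\beta):=-2^\alpha\frac{\Gamma(\frac{\beta+\alpha}{2})\,\Gamma(\frac{d-\beta}{2})}{\Gamma(\frac{d-\beta-\alpha}{2})\,\Gamma(\frac{\beta}{2})}
\end{equation}
is holomorphic for $-\alpha<\operatorname{Re}\beta<d-\alpha$ and vanishes at $0$. On $(-\alpha,(d-\alpha)/2]$ it decreases strictly from $\infty$ to $a_*$, see \cite[Lemma 3.2]{FLS} and \cite{JW}. For $a\geq a_*$, let $\delta_a$ be the point of this interval with $\Psi(\delta_a)=a$. Thus $\delta_0=0$, $\delta_a\leq0$ for $a\geq0$, and $\delta_a<(d-\alpha)/2$ for $a>a_*$.

\begin{theorem}[Equivalence of Sobolev norms, {\cite{Merz}}]\label{main}
Suppose that either $0<s<2$ and $a\geq0$, or $s=2$ and $a\geq a_*$. Let $1<p<\infty$. Then the following bounds hold for all $f\in C_c^\infty(\R^d)$.
\begin{enumerate}
\item If $\alpha s/2+\delta_a<d/p<\min\{d,d-\delta_a\}$, then
$$\|(-\Delta)^{\alpha s/4}f\|_p\lesssim\|\cl_a^{s/2}f\|_p.$$
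\item If $\alpha s/2<d/p<d$, then
$$\|\cl_a^{s/2}f\|_p\lesssim\|(-\Delta)^{\alpha s/4}f\|_p.$$
\end{enumerate}
\end{theorem}

We obtain both parts at once by comparing two arbitrary coupling constants.

\begin{theorem}\label{two}
Let $a,b>a_*$, $0<\theta\leq1$, and $1<p<\infty$. If
\begin{equation}\label{eq:range}
\alpha\theta+\delta_a<\frac dp<d-\delta_a
\qquad\text{and}\qquad
\delta_b<\frac dp<d-\delta_b,
\end{equation}
then $\|\cl_b^\theta f\|_p\lesssim\|\cl_a^\theta f\|_p$ for all $f\in C_c^\infty(\R^d)$. If $\theta=1$, the second condition may be dropped and $b=a_*$ is allowed.
\end{theorem}

This also recovers the extension to $a_*<a<0$ in \cite{BD}. The case $a=a_*$ with $s<2$, which is in \cite{BD} but not in Theorem \ref{main}, is not treated here. The only $L^p$ estimate in the proof is the following inequality, known from \cite{FMS,Merz} and reproved below.

\begin{proposition}[Generalized Hardy inequality]\label{genhardy}
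Let $a>a_*$, $0<\sigma\leq1$, and $1<p<\infty$. If $\alpha\sigma+\delta_a<d/p<d-\delta_a$, then
$$
\|h_{\alpha\sigma}\cl_a^{-\sigma}g\|_p\lesssim\|g\|_p\qquad\text{for all }0\leq g\in L^p(\R^d).
$$
\end{proposition}

The proof of Theorem \ref{two} is based on two observations. First, the difference $\cl_b^\theta-\cl_a^\theta$ contains no cancellation that would call for square functions. For $\theta<\sigma<1$ and $g=\cl_a^\theta f$, the resolvent identity leads to
$$
|\cl_b^\theta f-\cl_a^\theta f|\lesssim
\bigl(\cl_b^{-(1-\sigma)}h_{\alpha(1-\sigma)}\bigr)\bigl(h_{\alpha\sigma}\cl_a^{-\sigma}\bigr)|g|.
$$
For suitable $\sigma$, both factors are bounded on $L^p$ by Proposition \ref{genhardy} and its dual. Second, Proposition \ref{genhardy} requires no kernel bounds. By scaling, $\cl_a^{-\sigma}$ maps each power of $|x|$ to a multiple of another power, and one only has to know that this multiple is finite.

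Several ingredients have precedents. Bounding the difference of the powers and then applying a Hardy inequality is the scheme of \cite{KMVZZ,FMS,Merz}. Dziuba\'nski \cite{Dz} used the perturbation formula and positivity to compare $(-\Delta+V)^{1/2}$ with $(-\Delta)^{1/2}$ for $V\geq0$ and $p\leq2$; see also Ouhabaz \cite{Ou} for an argument with resolvents. Power functions serve as supersolutions in \cite{FLS,BGJP,JW}, and Lemma \ref{super} is a resolvent version of integral estimates in the last two papers. The treatment of homogeneous kernels with power weights goes back to Stein and Weiss \cite{SW}.

Apart from \eqref{eq:hardy} and the monotonicity of $\Psi$, which are needed to state the theorem, we use only textbook facts.

\subsection*{Organization}
Section \ref{s:res} estimates the resolvent on power functions. Section \ref{s:hardy} contains the proof of Proposition \ref{genhardy}. In Section \ref{s:proof} we bound the difference of fractional powers and prove both theorems. Section \ref{s:gen} extends the result to potentials that are not exact powers.

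\section{Resolvent associated to $\cl_a$}\label{s:res}

Let $a>a_*$. By \eqref{eq:hardy}, the quadratic form of $\cl_a$ is comparable to that of $\cl_0$. Hence its domain is $H^{\alpha/2}(\R^d)$ and $\cl_a$ is injective. The form of $\cl_0$ is a multiple of $\iint|f(x)-f(y)|^2|x-y|^{-d-\alpha}\,\td x\,\td y$, so the form of $\cl_a$ does not increase when $f$ is replaced by $|f|$. By the Beurling--Deny criterion \cite[Theorem XIII.50]{RS}, $\me{-t\cl_a}$ preserves positivity.

For $\lambda,\sigma>0$ we may therefore let
$$
R^a_\lambda:=(\lambda+\cl_a)^{-1}=\int_0^\infty\me{-\lambda t}\me{-t\cl_a}\,\td t,
\qquad
\cl_a^{-\sigma}:=\frac1{\Gamma(\sigma)}\int_0^\infty t^{\sigma-1}\me{-t\cl_a}\,\td t
$$
act, by monotone convergence, on all measurable functions with values in $[0,\infty]$. There they are additive, monotone, and symmetric with respect to $\langle\cdot,\cdot\rangle$. Like all positivity preserving operators, they obey H\"older's inequality $T(fg)\leq(Tf^p)^{1/p}(Tg^{p'})^{1/p'}$. Inequalities between operators will always refer to their action on non-negative functions.

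Tonelli's theorem and the bound $\me{-\lambda t}\leq(\lambda t)^{\sigma-1}$ for $0<\sigma<1$ give
\begin{align}
\cl_a^{-\sigma}\cl_a^{-\tau}&=\cl_a^{-\sigma-\tau}&&(\sigma,\tau>0),\label{eq:group}\\
\int_0^\infty\lambda^{-\sigma}R^a_\lambda\,\td\lambda&=\frac{\pi}{\sin\pi\sigma}\,\cl_a^{-\sigma}&&(0<\sigma<1),\label{eq:int}\\
R^a_\lambda&\leq\Gamma(\sigma)\lambda^{\sigma-1}\cl_a^{-\sigma}&&(0<\sigma<1).\label{eq:dom}
\end{align}
If also $b>a_*$, then evaluating the forms of $\lambda+\cl_b$ and $\lambda+\cl_a$ at the pair $R^b_\lambda\phi$, $R^a_\lambda f$ and subtracting yields the resolvent identity
\begin{equation}\label{eq:res}
\langle\phi,(R^a_\lambda-R^b_\lambda)f\rangle=(b-a)\langle R^b_\lambda\phi,h_\alpha R^a_\lambda f\rangle,\qquad\phi,f\in L^2(\R^d).
\end{equation}
We abbreviate $R^a:=R^a_1$. The first lemma is the classical formula $\cl_0h_\beta=-\Psi(\beta)h_{\beta+\alpha}$ in integrated form.

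\begin{lemma}\label{free}
If $-\alpha<\beta<d-\alpha$, then $R^0h_\beta$ and $R^0h_{\beta+\alpha}$ are locally integrable and
$$
R^0h_\beta-\Psi(\beta)R^0h_{\beta+\alpha}=h_\beta.
$$
\end{lemma}

\begin{proof}
The operator $R^0$ is convolution with an even probability measure $k$ that satisfies
$$
\int(1-\cos x\cdot\xi)\,k(\td x)=\frac{|\xi|^\alpha}{1+|\xi|^\alpha}.
$$
Integration against $|\xi|^{-d-\gamma}\,\td\xi$ shows that $\int|x|^\gamma k(\td x)<\infty$ for $0<\gamma<\alpha$. Let $0\leq\psi\in C_c^\infty(\R^d)$ and $\phi=R^0\psi$. Then $\phi$ is bounded and has the same finite moments, so $\int h_v\phi<\infty$ for $-\alpha<v<d$. This proves the local integrability, and it remains to show that
\begin{equation}\label{eq:weak}
\int\bigl(h_\beta-\Psi(\beta)h_{\beta+\alpha}\bigr)\phi\,\td x=\int h_\beta\psi\,\td x.
\end{equation}
Both sides are holomorphic for $-\alpha<\operatorname{Re}\beta<d-\alpha$, so we may assume $0<\beta<d-\alpha$. Writing $h_v$ as a superposition of Gaussians gives the familiar formula
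$$
\int h_v\phi\,\td x=c_v\int|\xi|^{v-d}\widehat\phi(\xi)\,\td\xi,
\qquad c_v=2^{d/2-v}\frac{\Gamma((d-v)/2)}{\Gamma(v/2)},\quad 0<v<d,
$$
for the unitary Fourier transform, and likewise for $\psi$. Now \eqref{eq:weak} follows from $-\Psi(\beta)c_{\beta+\alpha}=c_\beta$ and $(1+|\xi|^\alpha)\widehat\phi=\widehat\psi$.
\end{proof}

\begin{lemma}\label{super}
Let $a>a_*$ and $\delta_a<\beta<(d-\alpha)/2$. Then $R^ah_v\lesssim h_\beta$ for $\beta\leq v\leq\beta+\alpha$.
\end{lemma}

\begin{proof}
Put $w:=h_\beta+(a-\Psi(\beta))h_{\beta+\alpha}$. Since $\Psi(\beta)<a$, we have $h_v\leq h_\beta+h_{\beta+\alpha}\lesssim w$. It thus suffices to prove $R^aw\leq h_\beta$.

If $a\geq0$, then \eqref{eq:res} and monotone convergence give $R^0=R^a+aR^ah_\alpha R^0$ on non-negative functions. We apply this to $h_\beta$ and to $h_{\beta+\alpha}$; all terms are finite by Lemma \ref{free}. Taking the linear combination that appears in that lemma, we find
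$$
h_\beta=R^ah_\beta-\Psi(\beta)R^ah_{\beta+\alpha}+aR^a(h_\alpha h_\beta)=R^aw.
$$

If $a<0$, let $\psi\in L^2$ with $0\leq\psi\leq w$ and put $u:=R^a\psi\in H^{\alpha/2}$. By \eqref{eq:res} and Lemma \ref{free},
$$
u=R^0\psi+|a|R^0(h_\alpha u)\qquad\text{and}\qquad h_\beta=R^0w+|a|R^0(h_\alpha h_\beta).
$$
Hence $z:=\max\{u-h_\beta,0\}$ satisfies $z\leq|a|R^0(h_\alpha z)$. By \eqref{eq:hardy}, the operator $h_{\alpha/2}R^0h_{\alpha/2}$ has norm at most $1/|a_*|$ on $L^2$, and $\|h_{\alpha/2}z\|_2\leq\|h_{\alpha/2}u\|_2<\infty$. Consequently,
$$
\|h_{\alpha/2}z\|_2\leq\frac{|a|}{|a_*|}\|h_{\alpha/2}z\|_2,
$$
which forces $z=0$. Thus $R^a\psi\leq h_\beta$, and we let $\psi$ increase to $w$.
\end{proof}

\section{A generalized Hardy inequality for $\cl_a$}\label{s:hardy}

\begin{lemma}\label{powers}
Let $a>a_*$, $0<\sigma\leq1$, and $\alpha\sigma+\delta_a<v<d-\delta_a$. Then $\cl_a^{-\sigma}h_v\lesssim h_{v-\alpha\sigma}$.
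\end{lemma}

\begin{proof}
The case $\sigma=1$ follows from \eqref{eq:group} by applying the case $\sigma=1/2$ twice, so let $\sigma<1$. For any $v\in\R$ put $v^*:=d+\alpha\sigma-v$. The function $R^ah_v$ is radial, and by scaling
$$
(R^a_\lambda h_v)(x)=r^{v-\alpha}(R^ah_v)(rx),\qquad\lambda=r^\alpha.
$$
Inserting this into \eqref{eq:int} and using polar coordinates, we obtain
\begin{equation}\label{eq:scaling}
(\cl_a^{-\sigma}h_v)(x)=c\int_0^\infty r^{v-\alpha\sigma}(R^ah_v)(rx)\,\frac{\td r}r
=c'\,\langle h_{v^*},R^ah_v\rangle\,h_{v-\alpha\sigma}(x)
\end{equation}
with constants $c,c'\in(0,\infty)$. Let $I$ be the set of $v$ for which $\langle h_{v^*},R^ah_v\rangle$, or equivalently $\cl_a^{-\sigma}h_v$, is finite. It has three properties.

(i) $I$ is an interval, because $h_v\leq h_{v_1}+h_{v_2}$ for $v_1\leq v\leq v_2$.

(ii) $I$ is invariant under $v\mapsto v^*$, because $R^a$ is symmetric.

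(iii) $I$ contains $v=\beta+\alpha\sigma$ whenever $\delta_a<\beta<(d-\alpha)/2$. Indeed, for small $\epsilon>0$, Lemma \ref{super} applies with $\beta\pm\epsilon$ in place of $\beta$. As $v^*=d-\beta$, it gives
$$
\langle h_{v^*},R^ah_v\rangle\lesssim\int_{\R^d}\min\{|x|^\epsilon,|x|^{-\epsilon}\}\,\frac{\td x}{|x|^d}<\infty.
$$

By (iii) and (ii), $I$ contains points arbitrarily close to $\alpha\sigma+\delta_a$ and to $(\alpha\sigma+\delta_a)^*=d-\delta_a$. By (i), it contains all points in between, and \eqref{eq:scaling} is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{genhardy}]
This is a Schur test. Lemma \ref{powers} applies to $v=d/p$ and to $v^*=d/p'+\alpha\sigma$. By H\"older's inequality and the first of these,
$$
(h_{\alpha\sigma}\cl_a^{-\sigma}g)^p
\leq h_{\alpha\sigma p}\,(\cl_a^{-\sigma}h_{d/p})^{p-1}\,\cl_a^{-\sigma}(h_{-d/p'}g^p)
\lesssim h_{v^*}\,\cl_a^{-\sigma}(h_{-d/p'}g^p).
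$$
Integrating and using the second, we arrive at
$$
\|h_{\alpha\sigma}\cl_a^{-\sigma}g\|_p^p\lesssim\langle\cl_a^{-\sigma}h_{v^*},h_{-d/p'}g^p\rangle\lesssim\|g\|_p^p.\qedhere
$$
\end{proof}

A test function need not lie in the operator domain of $\cl_a^\theta$. The next lemma shows that it can still be controlled by applying $\cl_a^{-\theta}$.

\begin{lemma}\label{invert}
Let $a>a_*$, $0<\theta\leq1$, $1<p<\infty$, and $\alpha\theta+\delta_a<d/p<d-\delta_a$. If $f\in C_c^\infty(\R^d)$ and $g:=\cl_a^\theta f\in L^p(\R^d)$, then $|f|\leq\cl_a^{-\theta}|g|$.
\end{lemma}

\begin{proof}
By truncation and mollification, the identity $\langle\cl_a^{\theta/2}\phi,\cl_a^{\theta/2}f\rangle=\langle\phi,g\rangle$ extends from $C_c^\infty$ to all $\phi\in H^{\alpha/2}\cap L^{p'}$. Let $0\leq\psi\in C_c^\infty(\R^d)$ and $\epsilon>0$, and put $\phi:=(\epsilon+\cl_a)^{-\theta}\psi\in H^{\alpha/2}$. The semigroup representation shows that $0\leq\phi\leq\cl_a^{-\theta}\psi$. The right side lies in $L^{p'}$ by the dual of Proposition \ref{genhardy}, since $|x|^{\alpha\theta}\psi\in L^{p'}$. Hence
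$$
|\langle\psi,\cl_a^\theta(\epsilon+\cl_a)^{-\theta}f\rangle|=|\langle\phi,g\rangle|\leq\langle\psi,\cl_a^{-\theta}|g|\rangle.
$$
As $\epsilon\to0$, the left side tends to $|\langle\psi,f\rangle|$, because $\cl_a$ is injective. The function $\cl_a^{-\theta}|g|$ is locally integrable by Proposition \ref{genhardy}, so the claim follows by letting $\psi$ run through an approximate identity.
\end{proof}

\section{A bound on the difference of powers and proof of Theorem \ref{main}}\label{s:proof}

The following estimate takes the place of the reverse Hardy inequalities of \cite{FMS,Merz}.

\begin{proposition}[Difference of powers]\label{diff}
Let $a,b>a_*$ and $0<\theta<\sigma<1$. Then, for all $\phi,f\in C_c^\infty(\R^d)$,
$$
|\langle\phi,\cl_b^\theta f-\cl_a^\theta f\rangle|\lesssim
\bigl\langle\cl_b^{-(1-\sigma)}|\phi|,\,h_\alpha\cl_a^{-(\sigma-\theta)}|f|\bigr\rangle.
$$
\end{proposition}

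\begin{proof}
We use the formula of Balakrishnan \cite{Bal}, which here is the spectral theorem applied to
$$
\mu^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty\lambda^{\theta-1}\Bigl(1-\frac\lambda{\lambda+\mu}\Bigr)\td\lambda,\qquad\mu\geq0.
$$
Together with \eqref{eq:res}, it gives
$$
\langle\phi,\cl_b^\theta f-\cl_a^\theta f\rangle
=(b-a)\frac{\sin\pi\theta}{\pi}\int_0^\infty\lambda^\theta\langle R^b_\lambda\phi,h_\alpha R^a_\lambda f\rangle\,\td\lambda.
$$
By \eqref{eq:dom}, $|R^b_\lambda\phi|\leq\Gamma(1-\sigma)\lambda^{-\sigma}\cl_b^{-(1-\sigma)}|\phi|$. The remaining integral $\int_0^\infty\lambda^{\theta-\sigma}R^a_\lambda|f|\,\td\lambda$ is a multiple of $\cl_a^{-(\sigma-\theta)}|f|$ by \eqref{eq:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We may assume that $g:=\cl_a^\theta f\in L^p$. Then $|f|\leq\cl_a^{-\theta}|g|$ by Lemma \ref{invert}.

If $\theta=1$, then $\cl_bf=g+(b-a)h_\alpha f$ for every $b\geq a_*$, and $\|h_\alpha f\|_p\lesssim\|g\|_p$ by Proposition \ref{genhardy}.

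If $\theta<1$, choose $\sigma$ such that
$$
\max\Bigl\{\alpha\theta,\ \alpha+\delta_b-\frac d{p'}\Bigr\}<\alpha\sigma<\min\Bigl\{\alpha,\ \frac dp-\delta_a\Bigr\}.
$$
This is possible because of the four inequalities
$$
\theta<1,\qquad\alpha\theta+\delta_a<\frac dp,\qquad\delta_b<\frac d{p'},\qquad\delta_a+\delta_b<d-\alpha.
$$
The second and third are part of \eqref{eq:range}, and the fourth holds since $a,b>a_*$. With this choice and \eqref{eq:range}, we have $\theta<\sigma<1$ and
$$
\alpha\sigma+\delta_a<\frac dp<d-\delta_a,\qquad\alpha(1-\sigma)+\delta_b<\frac d{p'}<d-\delta_b.
$$
Thus Proposition \ref{genhardy} applies to $(a,\sigma,p)$ and to $(b,1-\sigma,p')$. By Proposition \ref{diff} and \eqref{eq:group},
$$
|\langle\phi,\cl_b^\theta f-g\rangle|
\lesssim\bigl\langle h_{\alpha(1-\sigma)}\cl_b^{-(1-\sigma)}|\phi|,\,h_{\alpha\sigma}\cl_a^{-\sigma}|g|\bigr\rangle
\lesssim\|\phi\|_{p'}\|g\|_p
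$$
for all $\phi\in C_c^\infty(\R^d)$. By duality, $\cl_b^\theta f\in L^p$ and $\|\cl_b^\theta f\|_p\lesssim\|g\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta=s/2$. For $a>a_*$, part (1) is Theorem \ref{two} with $b=0$. If $a=a_*$, then $s=2$ and $\alpha+\delta_a=d-\delta_a$, so no $p$ satisfies the hypothesis of (1).

Part (2) is Theorem \ref{two} with $(0,a)$ in place of $(a,b)$. The second condition in \eqref{eq:range} is not needed for $s=2$, and for $s<2$ it holds because $\delta_a\leq0$.
\end{proof}

\section{Potentials that are not exact powers}\label{s:gen}

Scaling was used only in Lemma \ref{powers}, and the conclusion of that lemma survives when the potential is increased. We therefore also recover the generalization in the last section of \cite{Merz}. Let $V$ be measurable with
$$
a|x|^{-\alpha}\leq V(x)\leq\tilde a|x|^{-\alpha},\qquad a_*<a\leq\tilde a<\infty,
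$$
and let $\cl_V$ be the form sum $(-\Delta)^{\alpha/2}+V$.

\begin{theorem}
Let $0<s\leq2$ and $1<p<\infty$. Then the following bounds hold for all $f\in C_c^\infty(\R^d)$.
\begin{enumerate}
\item If $\alpha s/2+\delta_a<d/p<d-\delta_a$, then $\|\cl_0^{s/2}f\|_p\lesssim\|\cl_V^{s/2}f\|_p$.
\item If $\alpha s/2<d/p$, and if either $s=2$ or $\delta_a<d/p<d-\delta_a$, then $\|\cl_V^{s/2}f\|_p\lesssim\|\cl_0^{s/2}f\|_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Section \ref{s:res}, $\cl_V$ is injective, has form domain $H^{\alpha/2}(\R^d)$, and generates a positivity preserving semigroup. In particular, \eqref{eq:group}--\eqref{eq:dom} hold for $\cl_V$. The resolvent identity gives
$$
R^a_\lambda-(\lambda+\cl_V)^{-1}=(\lambda+\cl_V)^{-1}(V-ah_\alpha)R^a_\lambda\geq0.
$$
By \eqref{eq:int} and \eqref{eq:group}, $\cl_V^{-\sigma}\leq\cl_a^{-\sigma}$ for $0<\sigma\leq1$. Hence Proposition \ref{genhardy}, and with it Lemma \ref{invert}, holds for $\cl_V$ in the same range as for $\cl_a$. In Section \ref{s:proof}, the factor $(b-a)h_\alpha$ is now replaced by $\pm V$. Since $|V|\lesssim h_\alpha$, the proofs given there apply to the pair $\cl_V$, $\cl_0$ in either order.
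\end{proof}

\end{document}
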